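\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{claim}[1]{\begin{trivlist}\item[]{\bf #1}\ \em}{\end{trivlist}}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\bf Proof of~#1\ }}
{\null\nobreak\hfill\rule{6pt}{6pt}\end{trivlist}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of Jamet's smoothness criterion\\
for quotients by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

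\begin{abstract}
Let $Y$ be the quotient of a smooth affine variety $X$ by a reductive group
in characteristic $0$, and let $1\leq k\leq\dim Y$. Jamet showed that $Y$ is
smooth in codimension $k+1$ exactly when, in that codimension, the invariant
horizontal $k$-forms on $X$ come from K\"ahler forms on $Y$. We give a short
proof which needs no slices, no resolution of singularities and no duality
theory. Its only deep input is that $Y$ is Cohen--Macaulay.
\end{abstract}

\section*{Introduction}

Let a reductive group $G$ act on a smooth affine variety $X$, with quotient
$\pi:X\to Y$. A differential form on $X$ is \emph{horizontal} if its
contractions with the vector fields coming from the Lie algebra $\lieg$ are
zero. Forms pulled back from $Y$ are horizontal and invariant, which gives
morphisms
$$
(d\pi^{k})^{G}:\Omega^{k}_{Y}\longrightarrow(\Omega^{k}_{X,G})^{G}.
$$
What does their surjectivity say about the singularities of $Y$? The question
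goes back to J.~Fogarty \cite{Fo}, for finite groups and $k=1$. M.~Brion
\cite{Br} proved that these morphisms are bijective when $Y$ is smooth, and
G.~Jamet obtained the following criterion, the main theorem of \cite{Ja}:

\begin{claim}{Theorem (\ref{main})}
Let $1\leq k\leq\dim Y$. Then $Y$ is smooth in codimension $k+1$ if and only
if $(d\pi^{k})^{G}$ is surjective in codimension $k+1$.
\end{claim}

In \cite{Ja}, one implication is quoted from Brion. For the other, Luna's
slice theorem and stratification \cite{Lu} lead, through several reductions,
to a representation whose quotient has an isolated singularity. There the
Euler complex carries surjectivity up to the degree $n=\dim Y$. Resolution of
singularities and Boutot's theorem \cite{Bo} identify
$(\Omega^{n}_{X,G})^{G}$ with the dualizing sheaf, and a theorem of Kunz and
Waldi \cite[5.22]{KW} gives smoothness. We know of no other proof of the full
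statement.

We keep Jamet's plan of passing to degree $n$, and shorten it by two
observations.

First, no reduction to a representation is needed. The Reynolds operator
provides an invariant derivation which is the Euler derivation to first order
along a closed orbit, and by Krull's intersection theorem first order is
enough (section \ref{seceuler}). This works at once at any point of $Y$,
closed or not.

Second, if a form is regular on the smooth locus of $Y$, then removing its
polar divisor from $X$ does not change the quotient. With a computation in
discrete valuation rings, this replaces both resolution of singularities and
the rationality of the singularities of $Y$. It gives, in all degrees:

\begin{claim}{Proposition (\ref{comp})}
The absolutely regular forms on $Y$, the invariant horizontal forms on $X$ and
the regular (that is, reflexive) forms on $Y$ coincide:
$\tilde\Omega_{Y}=(\Omega_{X,G})^{G}=\omega_{Y}$.
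\end{claim}

This statement contains Brion's theorem. It was left as a question in
\cite{Ja}. It follows from the work of Heuver \cite{He} when $n\leq 4$, and in
general from Boutot's theorem and the extension theorem of Kebekus and Schnell
\cite{KS}, which is proved with Hodge modules. We use none of these results.
The case of the Kunz--Waldi theorem that we need is proved in appendix
\ref{app} by linear algebra. Thus, beyond textbook commutative algebra and
invariant theory, we quote only the following weaker predecessor of Boutot's
theorem:

\begin{claim}{Theorem (Hochster--Roberts \cite{HR})}
If a linearly reductive group over a field acts rationally on a regular
noetherian algebra over that field, then the ring of invariants is
Cohen--Macaulay.
\end{claim}

Several of our devices have antecedents. In differential geometry, Euler-like
vector fields and their averages under compact groups are a known route to
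normal forms \cite{BLM,Me}. Discarding the divisors that lie over the singular
locus is a step in Zhuang's proof that direct summands of klt singularities
are of klt type \cite{Zh}. Lemma \ref{special} is the known fact that torsion
forms restrict to torsion forms (see \cite{Ke}), and lemma \ref{dvr} is the
classical computation of tame ramification. The relation between trace and
socle used in the appendix comes from residue theory (cf.\ \cite{SS,KW}), and
we claim no novelty for it.

\paragraph*{Notation and conventions}
The ground field $\kk$ has characteristic $0$. A property holds \emph{in
codimension $c$} if it holds at all points of codimension $\leq c$. Our
statements are unaffected by extending $\kk$, and by replacing $X$ with a
connected component and $G$ with the stabilizer of that component. So we take
$\kk$ algebraically closed and $X$ irreducible. The group $G$ may be
disconnected.

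We write $X=\Spec S$, $Y=\Spec R$ with $R=S^{G}$, and $n=\dim Y$. The fraction
fields of $R$ and $S$ are $K$ and $E$. For a prime $\pp$ of $R$ we put
$S_{\pp}=R_{\pp}\otimes_{R}S$, so that $(S_{\pp})^{G}=R_{\pp}$. Recall that
$R$ is normal and finitely generated. Each geometric fibre of $\pi$ contains a
unique closed orbit, which lies in the closure of every orbit of that fibre.
The Reynolds operator $\rho$ projects any rational $G$-module onto its
invariants and commutes with equivariant linear maps. In particular,
invariants lift along equivariant surjections.

For a $\kk$-algebra $A$, we let $\Omega_{A}=\bigoplus_{p}\Omega^{p}_{A/\kk}$.
In characteristic $0$, an extension of fields induces an injection on
$\Omega$. Hence $\Omega_{K}$ and $\Omega_{S}$ are subalgebras of $\Omega_{E}$,
and so are the following:
\begin{itemize}
\item $B=(\Omega_{X,G})^{G}$, the invariant horizontal elements of
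$\Omega_{S}$;
\item $\bar\Omega$, the image of $\Omega_{R}$ in $\Omega_{K}$, which is also
the image of $(d\pi)^{G}$;
\item $\omega=\bigcap_{\qq}\Omega_{R_{\qq}}\subseteq\Omega_{K}$, where $\qq$
runs over the primes of height $\leq1$ of $R$.
\end{itemize}
As $R$ is normal, $\omega$ is the bidual of $\Omega_{R}$, and so is a finite
$R$-module.

\section{Horizontal differentials at the generic point}

Let $\theta$ be a K\"ahler form on a variety $Z$. We say that $\theta$
\emph{vanishes along} a scheme point $z$ if its image in $\Omega_{\kappa(z)}$
is zero.

\begin{lemma}\label{special}
If $\theta$ vanishes along $z$, then it vanishes along every specialization
$z'$ of $z$.
\end{lemma}

\begin{proof}{\ref{special}}
By induction we may assume that $z'$ has codimension one in
$\overline{\{z\}}$. Let $W$ be the local ring of the normalization of
$\overline{\{z\}}$ at a point over $z'$. It is regular, so $\Omega_{W}$ is
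free and embeds in $\Omega_{\kappa(z)}$. Thus $\theta$ maps to zero in
$\Omega_{W}$, hence in $\Omega_{\kappa(W)}$, which contains
$\Omega_{\kappa(z')}$.
\end{proof}

\begin{proposition}\label{generic}
We have $B=\Omega_{S}\cap\Omega_{K}$.
\end{proposition}

\begin{proof}{\ref{generic}}
The elements of $\Omega_{K}$ are invariant and horizontal. Conversely, let
$\alpha\in B$ and put $\theta=p_{1}^{*}\alpha-p_{2}^{*}\alpha$ on $X\times X$.
Since $\alpha$ is invariant and horizontal, the pull-back of $\theta$ under
$G\times X\to X\times X$, $(g,x)\mapsto(x,gx)$, is zero. By (\ref{special}),
$\theta$ vanishes along all points of the closure $\Gamma$ of the image of
this map.

Choose algebraic closures $\bar K\subseteq\bar E$. Let $x\in X(\bar E)$ be the
generic point, and let $o\in X(\bar K)$ be a point of the closed orbit in the
geometric generic fibre of $\pi$. Over $\bar E$, the point $o$ lies in the
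closure of the orbit of $x$, so $(x,o)\in\Gamma(\bar E)$. Therefore
$$
\alpha=x^{*}\alpha=o^{*}\alpha\in\Omega_{\bar K}.
$$
So $\alpha=\sum a_{H}\,dy_{H}$ with $a_{H}\in\bar K$, where the $dy_{H}$ are
the exterior monomials in the differentials of a transcendence basis of $K$.
Completing this basis to one of $E$, we see that the $a_{H}$ belong to $E$,
and by uniqueness they are invariant. They are integral over the normal domain
$K\otimes_{R}S$, so they lie in $(K\otimes_{R}S)^{G}=K$.
\end{proof}

\section{An Euler derivation along a closed orbit}
\label{seceuler}

In this section $\pp$ is a non-zero prime of $R$ with residue field $\kappa$,
and $C=S_{\pp}$. Being unique, the closed orbit in the geometric fibre over
$\pp$ is defined over $\kappa$. Call it $O=\Spec(C/I)$. The ideal $I$ is
$G$-stable and $I^{G}=\pp R_{\pp}$. The scheme $O$ is smooth over $\kappa$,
and $\lieg$ generates its tangent sheaf relative to $\kappa$.

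\begin{lemma}\label{fields}
Let $y_{1},\ldots,y_{r}\in R$ be algebraically independent modulo $\pp$. There
are invariant $\kk$-derivations $\partial_{1},\ldots,\partial_{r},\xi$ of $C$
such that
$$
\partial_{i}y_{j}=\delta_{ij},\qquad \xi y_{j}=0,\qquad \xi C\subseteq I,
\qquad (\xi-1)I\subseteq I^{2}.
$$
\end{lemma}

\begin{proof}{\ref{fields}}
The field $F=\kk(y_{1},\ldots,y_{r})$ is contained in $R_{\pp}$. The rings $C$
and $C/I$ are regular and essentially of finite type over $F$, hence
essentially smooth over $F$. So $\Omega^{1}_{C/F}$ is projective, and the maps
$C\otimes_{F}\Omega^{1}_{F}\to\Omega^{1}_{C}$ and
$I/I^{2}\to\Omega^{1}_{C/F}/I\Omega^{1}_{C/F}$ are split injections. It
follows that the equivariant maps
$$
\Der_{\kk}(C,C)\to C^{r},\ \ \partial\mapsto(\partial y_{j})_{j},
\qquad\mbox{and}\qquad
\Der_{F}(C,I)\to\End_{C}(I/I^{2})
$$
are surjective. Take for $\partial_{i}$ an invariant lift of the $i$-th basis
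vector, and for $\xi$ an invariant lift of the identity.
\end{proof}

Write $\iota$ for contraction, and let $\Lie=d\iota_{\xi}+\iota_{\xi}d$ be the
Lie derivative. It is a derivation of $\Omega_{C}$ which extends $\xi$ and
commutes with $d$. Let $J$ be the kernel of $\Omega_{C}\to\Omega_{C/I}$, that
is, the ideal generated by $I$ and $dI$. By (\ref{fields}), $\Lie$ maps
$\Omega_{C}$ into $J$, and $\Lie-1$ maps $I$ and $dI$ into $J^{2}$. The
Leibniz rule then gives
\begin{equation}\label{weights}
(\Lie-j)\,J^{j}\subseteq J^{j+1}\qquad(j\geq1).
\end{equation}

\begin{proposition}\label{raise}
Let $1\leq k\leq n$ and assume that $\pp$ has height $\leq k+1$. If
$\bar\Omega^{k}_{\pp}=B^{k}_{\pp}$, then $\bar\Omega^{n}_{\pp}=B^{n}_{\pp}$.
\end{proposition}

\begin{proof}{\ref{raise}}
We may assume $k<n$. The transcendence degree of $\kappa$ is at least
$r=n-k-1$, so (\ref{fields}) applies with this $r$. Put
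$N=\bar\Omega^{n}_{\pp}$ and let $\eta\in B^{n}_{\pp}$.

By (\ref{generic}), $\eta$ lies in $\Omega^{n}_{K}$, so $d\eta=0$ and
$dy_{j}\wedge\eta=0$. As $\xi y_{j}=0$, we also have
$dy_{j}\wedge\iota_{\xi}\eta=0$. Contracting these relations successively with
$\partial_{1},\ldots,\partial_{r}$, we find
$$
\iota_{\xi}\eta=dy_{1}\wedge\ldots\wedge dy_{r}\wedge\gamma,
\qquad
\gamma=\iota_{\partial_{r}}\cdots\iota_{\partial_{1}}\iota_{\xi}\eta.
$$
Contraction with an invariant derivation preserves invariance and
horizontality, so $\gamma\in B^{k}_{\pp}=\bar\Omega^{k}_{\pp}$. Hence
$\Lie\eta=d\iota_{\xi}\eta\in N$. This proves that
\begin{equation}\label{into}
\Lie B^{n}_{\pp}\subseteq N\subseteq B^{n}_{\pp}.
\end{equation}

The restriction of $\eta$ to $O$ is killed by all vector fields relative to
$\kappa$, so it lies in $(C/I)\otimes_{\kappa}\Omega^{n}_{\kappa}$. This
module is zero because $\pp\neq0$. Thus $\eta\in J$. For $m\geq n$, set
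$$
\eta_{m}=\Bigl(1-\frac{\Lie}{m}\Bigr)\cdots
\Bigl(1-\frac{\Lie}{2}\Bigr)\bigl(1-\Lie\bigr)\eta.
$$
By (\ref{into}), $\eta-\eta_{m}\in N$. By (\ref{weights}),
$\eta_{m}\in J^{m+1}\cap\Omega^{n}_{C}\subseteq I^{m+1-n}\Omega^{n}_{C}$. So
the class of $\eta$ in the finite $C$-module $Q=\Omega^{n}_{C}/CN$ belongs to
$\bigcap_{m}I^{m}Q$. By Krull's intersection theorem, there is $f\in I$ with
$(1+f)\eta\in CN$. Applying $\rho$, we obtain $(1+\rho f)\eta\in N$. Since
$\rho f\in\pp R_{\pp}$, it follows that $\eta\in N$.
\end{proof}

\section{Absolutely regular and horizontal differentials}

Let $K$ be, for the moment, any finitely generated field of transcendence
degree $n$ over $\kk$. A discrete valuation ring $V\supseteq\kk$ with fraction
field $K$ is \emph{divisorial} if its residue field has transcendence degree
$n-1$, the largest possible value. The local rings of normal varieties at
prime divisors are divisorial. Conversely, let $V$ be divisorial, with
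uniformizer $t$, and let $y_{2},\ldots,y_{n}\in V$ lift a transcendence basis
of $\kappa(V)$. Then $V$ is a localization of the integral closure of
$\kk[t,y_{2},\ldots,y_{n}]_{(t)}$ in $K$, and is unramified over
$\kk[t,y_{2},\ldots,y_{n}]_{(t)}$. So $dt,dy_{2},\ldots,dy_{n}$ is a basis of
$\Omega^{1}_{V}$.

\begin{lemma}\label{dvr}
Let $K\subseteq E$ be finitely generated fields over $\kk$, of transcendence
degrees $n$ and $m$. Let $W$ be a divisorial ring of $E$ which does not
contain $K$. Then $V=W\cap K$ is divisorial and
$$
\Omega_{W}\cap\Omega_{K}=\Omega_{V}.
$$
If $m=n$, a generator of $\Omega^{n}_{V}$ vanishes in $\Omega^{n}_{W}$ to
order $e-1$, where $e$ is the ramification index.
\end{lemma}

\begin{proof}{\ref{dvr}}
Elements of $W$ whose residues are algebraically independent over $\kappa(V)$
are algebraically independent over $K$. So $\kappa(V)$ has transcendence
degree at least $(m-1)-(m-n)=n-1$, and $V$ is divisorial.

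Choose $t,y_{2},\ldots,y_{n}$ for $V$ as above, and extend the $y_{i}$ to a
lift $y_{2},\ldots,y_{m}$ of a transcendence basis of $\kappa(W)$. Write
$t=us^{e}$, with $u$ a unit and $s$ a uniformizer of $W$. Since
$(s/t)\,dt=e\,ds+s\,du/u$, the forms
$$
(s/t)\,dt,\ dy_{2},\ \ldots,\ dy_{m}
$$
are a basis of $\Omega^{1}_{W}$. This gives the last assertion. It also shows
that an element $\sum a_{H}\,dy_{H}+\sum b_{H}\,dt\wedge dy_{H}$ of
$\Omega_{K}$ lies in $\Omega_{W}$ if and only if $a_{H}\in W\cap K=V$ and
$tb_{H}\in sW\cap K=tV$ for all $H$.
\end{proof}

We return to the quotient $\pi:X\to Y$. The module of \emph{absolutely regular
forms} is $\tilde\Omega=\bigcap_{V}\Omega_{V}\subseteq\Omega_{K}$, where $V$
runs over the divisorial rings of $K$ containing $R$. (These are the forms
that are regular on a desingularisation of $Y$, but we shall not use this.)
Note that $\tilde\Omega$ depends only on $R$.

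\begin{proposition}\label{comp}
We have $\tilde\Omega=B=\omega$.
\end{proposition}

\begin{proof}{\ref{comp}}
By definition $\tilde\Omega\subseteq\omega$. We prove three more inclusions,
using (\ref{generic}) throughout.

\smallskip\noindent
(i) $\tilde\Omega\subseteq B$. Let $W$ be the local ring of $X$ at a prime
divisor. By (\ref{dvr}), $W\cap K$ is either $K$ or a divisorial ring
containing $R$. So $\tilde\Omega\subseteq\Omega_{W}$. As $X$ is smooth, the
intersection of these $\Omega_{W}$ is $\Omega_{S}$.

\smallskip\noindent
(ii) $B\subseteq\tilde\Omega$. Let $V\supseteq R$ be a divisorial ring of $K$,
with uniformizer $t$. The Reynolds operator $K\otimes_{R}S\to K$ maps the
subring $VS$ into $V$ and fixes $1/t$. So $t$ is not a unit in $VS$, nor in
its normalization, which is essentially of finite type over $\kk$. Localizing
this normalization at a prime minimal over $t$, we get a divisorial ring $W$
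of $E$ with $W\supseteq S$ and $W\cap K=V$. By (\ref{dvr}),
$B\subseteq\Omega_{W}\cap\Omega_{K}=\Omega_{V}$.

\smallskip\noindent
(iii) $\omega\subseteq\tilde\Omega$. Let $\alpha\in\omega$, and let $X'$ be
the largest open subset of $X$ on which $\alpha$ is regular. It is $G$-stable.
It is the complement of a (possibly empty) divisor in a smooth affine variety,
so it is affine, say $X'=\Spec S'$. For each prime $\qq$ of $R$ of height
$\leq1$ we have $\alpha\in\Omega_{R_{\qq}}$, so $X'$ contains $\Spec S_{\qq}$
and $S'\subseteq S_{\qq}$. Hence
$$
R\subseteq(S')^{G}\subseteq\bigcap_{\qq}R_{\qq}=R.
$$
Thus $Y$ is also the quotient of $X'$. Applying (ii) to $X'$, we get
$\alpha\in\tilde\Omega$.
\end{proof}

\section{The smoothness criterion}

We prove the theorem of the introduction point by point.

\begin{theorem}\label{main}
Let $1\leq k\leq\dim Y$, and let $\pp$ be a point of $Y$ of codimension
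$\leq k+1$. Then $Y$ is smooth at $\pp$ if and only if $(d\pi^{k})^{G}$ is
surjective at $\pp$.
\end{theorem}

\begin{proof}{\ref{main}}
By (\ref{comp}), $(d\pi^{k})^{G}$ is the natural map from $\Omega^{k}_{R}$ to
its bidual $\omega^{k}$. It is therefore bijective at smooth points.

Conversely, assume that it is surjective at $\pp$. We may suppose $\pp\neq0$.
By (\ref{raise}) and (\ref{comp}), we have
$\bar\Omega^{n}_{\pp}=B^{n}_{\pp}=\omega^{n}_{\pp}$. The ring $R$ is
Cohen--Macaulay by the Hochster--Roberts theorem, so $Y$ is smooth at $\pp$ by
(\ref{top}).
\end{proof}

Since the fundamental class morphism $c^{k}_{Y}$ of a normal variety is the
map $\Omega^{k}_{Y}\to\omega^{k}_{Y}$, this also proves the intrinsic form of
the criterion given in \cite{Ja}. Both forms are local on $Y$, so they hold
for all good quotients of smooth varieties.

\appendix

\section{Regular differentials of top degree}
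\label{app}

Here $R$ is any finitely generated normal domain of dimension $n\geq1$ over
$\kk$, with fraction field $K$, and $\bar\Omega\subseteq\omega$ are defined as
before. The following is the normal case of \cite[5.22]{KW}.

\begin{proposition}\label{top}
If $R$ is Cohen--Macaulay and $\bar\Omega^{n}_{\pp}=\omega^{n}_{\pp}$, then
$R_{\pp}$ is regular.
\end{proposition}

\begin{proof}{\ref{top}}
The equality holds on a neighbourhood of $\pp$, so we may replace $\pp$ by a
maximal ideal $\mm\supseteq\pp$. Suppose that $R_{\mm}$ is not regular. We
show that $\bar\Omega^{n}\subseteq\mm\,\omega^{n}$, which contradicts
Nakayama's lemma.

Let $U\subseteq\mm$ be a finite-dimensional subspace generating the algebra
$R$. For a general $x=(x_{1},\ldots,x_{n})\in U^{n}$, the ring $R$ is finite
over $P=\kk[x_{1},\ldots,x_{n}]$. The exterior products of a dense set of
$n$-tuples span $\bigwedge^{n}U$, so the corresponding forms
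$dx=dx_{1}\wedge\ldots\wedge dx_{n}$ generate $\bar\Omega^{n}$. It is thus
enough to fix such an $x$ and prove that $dx\in\mm\,\omega^{n}$.

Let $\Tr$ be the trace of $K$ over the fraction field of $P$, and consider the
inverse different
$$
D=\{a\in K:\Tr(aR)\subseteq P\}\simeq\Hom_{P}(R,P).
$$
At a height one prime of $R$ with ramification index $e$ over $P$, the
elements of $D$ have poles of order at most $e-1$. This is Dedekind's formula
for the different in the tame case \cite[III, \S6, Prop.~13]{Se}. By
(\ref{dvr}), $dx$ vanishes there to order $e-1$. Hence
$D\,dx\subseteq\omega^{n}$, and it remains to see that $1\in\mm D$.

Let $A=R/(x)R$, a finite-dimensional algebra. Since $R$ is Cohen--Macaulay, it
is projective over $P$. So $D/(x)D$ is the dual $A^{*}=\Hom_{\kk}(A,\kk)$, and
the class of $1$ is $\Tr_{A/\kk}$. The subspace $\mm A^{*}$ is the orthogonal
of $\{a\in A:\mm a=0\}$. Any such $a$ lies in $\mm A$: otherwise it would be a
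unit in $A_{\mm}$, the $x_{i}$ would generate $\mm R_{\mm}$, and $R_{\mm}$
would be regular. Therefore $a^{2}=0$ and $\Tr_{A/\kk}(a)=0$. This shows that
$\Tr_{A/\kk}\in\mm A^{*}$, that is, $1\in\mm D$.
\end{proof}

\end{document}
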